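\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\scc}{scc}

\begin{document}

\title{On snarks that are far from being covered by four perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Esperet and Mazzuoccolo found infinitely many snarks whose edges cannot be
covered by four perfect matchings. We construct infinitely many snarks with
$m$ edges in which five perfect matchings cover every edge, while any four
miss at least $m/96$ edges. We also prove that, for some $\varepsilon>0$, it
is NP-hard to distinguish snarks covered by four perfect matchings from snarks
in which any four perfect matchings miss at least $\varepsilon m$ edges and
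every cycle cover has length at least $(\tfrac43+\varepsilon)m$.

The same method gives infinitely many snarks with no cycle cover shorter than
$(\tfrac43+\tfrac1{64})m$, which improves the constant $\tfrac1{69}$ of
M\'a\v{c}ajov\'a and \v{S}koviera. Finally, we construct snarks in which every
shortest cycle cover uses some edge at least three times. This disproves a
conjecture of Zhang.
\end{abstract}

\noindent\textit{Keywords: perfect matchings, excessive index, shortest cycle
cover, hardness of approximation, snarks.}

\section{Introduction}\label{sec:intro}

The \emph{excessive index} $\chi'_e(G)$ of a bridgeless cubic graph $G$, also
called its perfect matching index, is the smallest number of perfect matchings
whose union is $E(G)$. As in~\cite{Ste}, we write $\mu_4(G)$ for the smallest
number of edges left uncovered by four perfect matchings, so that
$\chi'_e(G)\ge5$ means $\mu_4(G)\ge1$. A \emph{snark} is a cyclically
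4-edge-connected cubic graph of girth at least five with no 3-edge-coloring.

The Berge-Fulkerson conjecture says that every bridgeless cubic graph has six
perfect matchings covering each edge twice. It is equivalent to the statement
that the excessive index never exceeds five~\cite{Maz}. Extending an example
of H\"agglund~\cite{Hag}, Esperet and Mazzuoccolo~\cite{EM} gave the first
infinite family of snarks with excessive index five. Other families with
$\chi'_e\ge5$ are due to Chen~\cite{Che} and to Abreu, Kaiser, Labbate and
Mazzuoccolo~\cite{AKLM}. All of them belong to the family of Halin snarks of
M\'a\v{c}ajov\'a and \v{S}koviera~\cite{MS1}.

Deciding whether $\chi'_e(G)\le4$ is NP-complete. This was shown in~\cite{EM}
for graphs with 2-edge-cuts, and by \v{S}koviera and Var\v{s}a~\cite{SV} for
snarks; see also~\cite{EM2} for the problem of covering a prescribed fraction
of the edges. In Section~\ref{sec:np} we prove that the problem remains hard
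for snarks when the two cases are separated by a linear gap: it is NP-hard to
distinguish $\mu_4(G)=0$ from $\mu_4(G)\ge\varepsilon|E(G)|$. All our
instances have excessive index four or five.

\medskip

In Section~\ref{sec:cons} we give a construction of snarks with
$\mu_4(G)\ge|E(G)|/96$. Unlike the windmill construction of~\cite{EM}, it
requires nothing of the excessive index of the graph it starts from. Applied
to prisms, it produces an infinite family with excessive index exactly five.

\medskip

Section~\ref{sec:scc} deals with cycle covers. A \emph{cycle cover} is a
collection of cycles whose union contains every edge. Its \emph{length} is the
sum of the lengths of its cycles, and $\scc(G)$ is the least length of a cycle
cover of $G$. A bridgeless cubic graph with $m$ edges has
$\scc(G)\ge\tfrac43m$, and Alon and Tarsi~\cite{AT} conjectured that
$\scc(G)\le\tfrac75m$. Brinkmann, Goedgebeur, H\"agglund and
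Markstr\"om~\cite{BGHM} conjectured that snarks satisfy
$\scc(G)\le(\tfrac43+o(1))m$. M\'a\v{c}ajov\'a and \v{S}koviera~\cite{MS3}
refuted this with an infinite family of cyclically 4-edge-connected cubic
graphs satisfying $\scc(G)\ge(\tfrac43+\tfrac1{69})m$, which is the best bound
we know of. We raise the constant $\tfrac1{69}$ to $\tfrac1{64}$.

Zhang~\cite[Conjecture 8.11.6]{Zha} conjectured that every 3-edge-connected
graph has a shortest cycle cover in which each edge is covered at most twice.
This holds for cubic graphs with excessive index at most four~\cite{HM,Ste}.
We show in Section~\ref{sec:scc} that it fails for snarks, and that the best
cover of this kind can be longer than the optimum by an arbitrary amount.

\paragraph{Notation}

Auxiliary graphs may have parallel edges, but have no loops. For a set $S$ of
vertices, $\partial S$ is the set of edges leaving $S$. A graph with all
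degrees in $\{3,4\}$ is \emph{essentially 4-edge-connected} if, for every
nonempty proper subset $S$ of its vertices with $|\partial S|\le3$, either $S$
or its complement is a single vertex. For simple cubic graphs this is the same
as being cyclically 4-edge-connected.

Sets of colors are written as words, for instance $12$ for $\{1,2\}$, and $+$
denotes symmetric difference. A \emph{Berge-Fulkerson coloring} gives each
edge two colors from $\{1,\dots,6\}$ so that adjacent edges get disjoint sets.
Each color then defines a perfect matching, and any five of these matchings
cover the graph.

\section{Three gadgets}\label{sec:gad}

We treat perfect matching covers and cycle covers together. A \emph{labeling}
of a cubic graph assigns a finite set $\lambda(e)$ of colors to each edge $e$
so that the three labels at each vertex sum to $\emptyset$. The labels on any
edge-cut then sum to $\emptyset$ as well. An edge is \emph{light} if it has
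one color and \emph{heavy} if it has two. A vertex is \emph{tight} if its
labels are $i$, $j$ and $ij$ for two distinct colors $i,j$. A labeling is
\emph{tight} if all vertices are tight.

Tight labelings with four colors are the tetrahedral flows of~\cite{MS1}, and
the following correspondences are essentially known
(see~\cite{HM,HLZ,MS1,Ste}).

\begin{observation}\label{obs:lab}
Let $G$ be a cubic graph with $m$ edges.
\begin{enumerate}
\item[(i)] A cycle cover of length $\tfrac43m+k$ gives a labeling with at most
$k$ non-tight vertices, in which $|\lambda(e)|$ is the number of cycles
through $e$. Conversely, a labeling without empty labels gives a cycle cover
of length $\sum_e|\lambda(e)|$.
\item[(ii)] Any four perfect matchings give a labeling in which every vertex
incident with three covered edges is tight. At such a vertex the light edges
are covered once and the heavy edge twice.
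\item[(iii)] If $G$ has a tight labeling with colors in $\{1,2,3,4\}$, then
$\chi'_e(G)\le4$ and $\scc(G)=\tfrac43m$.
\end{enumerate}
\end{observation}

\begin{proof}
(i) Label each edge by the set of cycles containing it. The sizes of the
labels at a vertex have an even sum, which is at least 4, with equality only
if the vertex is tight. The length of the cover is half the total of these
sums, and $2|V(G)|=\tfrac43m$. For the converse, the edges carrying a given
color form disjoint cycles.

(ii) Let $I(e)\subseteq1234$ be the set of indices of the matchings containing
$e$. Put $\lambda(e)=I(e)$ if $|I(e)|$ is odd, and $\lambda(e)=I(e)+1234$
otherwise. The three sets $I(e)$ at a vertex partition $1234$, and an odd
number of them have even size. Hence $\lambda$ is a labeling. If none of the
three sets is empty, they have the form $i,j,kl$, and the labels are $i,j,ij$.

(iii) For each color $i$, take the light edges labeled $i$ and the heavy edges
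whose label avoids $i$. These four sets are perfect matchings and cover $G$.
The value of $\scc(G)$ follows from (i).
\end{proof}

A \emph{gadget} is a graph with four vertices of degree two, called
\emph{terminals}, and all other vertices of degree three, together with one
\emph{dangling edge} at each terminal. Labelings and colorings of a gadget
include its dangling edges. Our three gadgets are drawn in
Figure~\ref{fig:gad}. They are made of the same parts as the windmill snarks.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,font=\footnotesize,
  v/.style={circle,fill,inner sep=1.3pt},
  d/.style={draw,rounded corners,minimum size=6.5mm}]
\begin{scope}[yshift=-0.3cm]
\foreach \i in {0,...,7} \node[v] (v\i) at (45*\i:0.9) {};
\draw (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v7)--(v0) (v1)--(v5) (v3)--(v7);
\foreach \i in {0,2,4,6} {\draw (v\i)--(45*\i:1.3); \node at (45*\i:1.6) {$d_\i$};}
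\end{scope}
\begin{scope}[xshift=3.1cm]
\node[d] (A) at (0,0) {$D_0$}; \node[d] (B) at (2.6,0) {$D_1$};
\node[v,label=left:$a$] (a) at (0.95,-0.85) {};
\node[v,label=right:$b$] (b) at (1.65,-0.85) {};
\node[v,label=left:$c$] (c) at (1.3,-1.45) {};
\node[v,label=below:$w$] (w) at (1.3,0.8) {};
\draw (A)--(a)--(B) (A)--(b)--(B) (a)--(c)--(b) (A)--(w)--(B);
\draw (c)--(1.3,-2) node[below] {$r$};
\draw (w)--(1.3,1.3) node[above] {$t$};
\draw (A)--(0,1.3) node[above] {$p$};
\draw (B)--(2.6,1.3) node[above] {$q$};
\end{scope}
\begin{scope}[xshift=7.5cm]
\node[d] (A) at (0,0) {$D_0$}; \node[d] (B) at (2.4,0) {$D_1$};
\node[d] (C) at (4.8,0) {$D_2$};
\node[v,label=left:$a_1$] (a1) at (0.9,-0.85) {};
\node[v,label=right:$b_1$] (b1) at (1.5,-0.85) {};
\node[v,label=left:$c_1$] (c1) at (1.2,-1.45) {};
\node[v,label=left:$a_2$] (a2) at (3.3,-0.85) {};
\node[v,label=right:$b_2$] (b2) at (3.9,-0.85) {};
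\node[v,label=right:$c_2$] (c2) at (3.6,-1.45) {};
\node[v,label=above:$z$] (z) at (2.4,-1.6) {};
\node[v,label=above right:$w$] (w) at (2.4,0.85) {};
\draw (A)--(a1)--(B) (A)--(b1)--(B) (B)--(a2)--(C) (B)--(b2)--(C);
\draw (a1)--(c1)--(b1) (a2)--(c2)--(b2) (c1)--(z)--(c2) (A)--(w)--(C);
\draw (z)--(2.4,-2) node[below] {$s$};
\draw (w)--(2.4,1.3) node[above] {$t$};
\draw (A)--(0,1.3) node[above] {$p$};
\draw (C)--(4.8,1.3) node[above] {$q$};
\end{scope}
\end{tikzpicture}
\caption{From left to right, the gadgets $D$, $X$ and $Y$.}\label{fig:gad}
\end{figure}

The gadget $D$ is the cycle $v_0v_1\dots v_7$ with chords $v_1v_5$ and
$v_3v_7$, and a dangling edge $d_i$ at $v_i$ for each even $i$. Its
\emph{sides} are $\{d_0,d_4\}$ and $\{d_2,d_6\}$. Attaching each side to a new
vertex and joining the two new vertices gives the Petersen graph. A side is
\emph{light}, \emph{mixed} or \emph{heavy} if it contains zero, one or two
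heavy edges, respectively. In a labeling of $D$ the labels on the two sides
have the same sum, which we denote by $\varphi(D)$.

Lemmas~\ref{lem:D} and~\ref{lem:hinge} below restate arguments
from~\cite[Section~4]{EM} and~\cite{MS1}.

\begin{lemma}\label{lem:D}
In a tight labeling of $D$, we have $|\varphi(D)|\ne1$. If one side is mixed,
then so is the other, and $|\varphi(D)|=3$. If one side is light and
$\varphi(D)\ne\emptyset$, then the other side is heavy.
\end{lemma}

\begin{proof}
The Petersen graph has no tight labeling. Indeed, the heavy edges would form a
perfect matching, and thus be the five edges between two disjoint 5-cycles.
Each color would form disjoint cycles alternating between light and heavy
edges. Such a cycle has an even number of heavy edges, and more than two by
the girth, so exactly four. But the heavy edges carry ten colors in total,
counted with multiplicity.

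If $|\varphi(D)|=1$, or if both sides are light and
$\varphi(D)\ne\emptyset$, we get a tight labeling of the Petersen graph by
giving the label $\varphi(D)$ to the edge between the two new vertices. So
neither case occurs. The lemma follows, because the number of heavy edges on
each side has the parity of $|\varphi(D)|$.
\end{proof}

The \emph{state} of $D$ is the list $(\alpha,\beta\mid\gamma,\delta)$ of the
labels of $d_0,d_4,d_2,d_6$. Using the automorphisms $v_i\mapsto v_{i+2}$ and
$v_i\mapsto v_{-i}$, we can exchange the two sides and reorder either of them.
We do this, and rename colors, without further comment.

\begin{lemma}\label{lem:states}
The gadget $D$ has tight labelings with colors in $\{1,2,3,4\}$ and states
$(i,i\mid j,j)$, where possibly $i=j$, $(12,13\mid2,3)$ and $(12,3\mid13,2)$.
It has Berge-Fulkerson colorings with states $(12,12\mid34,34)$ and
$(12,34\mid13,24)$.
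\end{lemma}

\begin{proof}
The tight labelings are given below, where $k\notin\{i,j\}$.
\[
\begin{array}{c|c|cc}
\text{state}&v_0v_1,\ v_1v_2,\ \dots,\ v_7v_0&v_1v_5&v_3v_7\\ \hline
(i,i\mid j,j)&ik,\ k,\ jk,\ k,\ ik,\ k,\ jk,\ k&i&j\\
(12,13\mid2,3)&2,\ 24,\ 4,\ 1,\ 3,\ 34,\ 4,\ 1&4&14\\
(12,3\mid13,2)&1,\ 3,\ 1,\ 13,\ 1,\ 3,\ 23,\ 2&13&3
\end{array}
\]
For the first Berge-Fulkerson coloring, take the first row with $i\ne j$,
replace the labels $i$ and $jk$ by $12$, the labels $j$ and $ik$ by $34$, and
the label $k$ by $56$. The second comes from the six perfect matchings of the
Petersen graph, which give its fifteen edges fifteen different pairs of
colors.
\end{proof}

To join two copies of $D$ by a \emph{hinge}, choose one side of each, called
its \emph{inner} side, and add a path $acb$. Attach one edge of each inner
side to $a$ and the other to $b$. The third edge at $c$ is the \emph{stem} of
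the hinge.

\begin{lemma}\label{lem:hinge}
Consider a tight labeling of two copies of $D$ joined by a hinge. If the stem
is heavy, the inner sides contain two heavy edges in total. If the stem is
light, then one copy has two mixed sides, and the other has a light inner side
and a heavy outer side.
\end{lemma}

\begin{proof}
Each of $a,b,c$ is incident with exactly one heavy edge. So the inner sides
contain two heavy edges if the stem is heavy, and one if it is light. In the
latter case, let $D$ be the copy with a light inner side and $D'$ the other
one. The label of the stem is $\varphi(D)+\varphi(D')$ and has size one. As
$|\varphi(D')|\ne1$, we get $\varphi(D)\ne\emptyset$, and Lemma~\ref{lem:D}
applies.
\end{proof}

\medskip\noindent\textbf{The gadget $X$}\hspace{6pt}
Join two copies $D_0,D_1$ of $D$ by a hinge $acb$ with stem $r$. Attach one
edge of each of the two free sides to a new vertex $w$, and let $t$ be the
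third edge at $w$. The remaining free edges of $D_0$ and $D_1$ are called $p$
and $q$. The gadget $X$ has 20 vertices and dangling edges $r,t,p,q$.

\begin{lemma}\label{lem:X}
In a tight labeling of $X$ in which $r$ is light, $t$ is light and $p,q$ are
heavy. Moreover, $X$ has tight labelings with colors in $\{1,2,3,4\}$ in which
$(r,t,p,q)$ is labeled $(1,1,12,12)$ and $(12,12,1,1)$, and Berge-Fulkerson
colorings in which it is colored $(56,56,34,34)$ and $(13,13,13,13)$.
\end{lemma}

\begin{proof}
If $r$ is light, then three of the four edges on the outer sides are heavy, by
Lemma~\ref{lem:hinge}. The two of these four edges that meet at $w$ are not
both heavy. So $p$ and $q$ are heavy, and the heavy edge at $w$ is not $t$.

The table gives the four assignments. In the state of each copy of $D$ we list
first $p$ or $q$, and then the edges going to $w$, $a$ and $b$. All these
states are available by Lemma~\ref{lem:states}.
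\[
\begin{array}[b]{cc|cccc}
D_0&D_1&ac&bc&r&t\\ \hline
(12,13\mid2,3)&(12,3\mid23,1)&3&13&1&1\\
(1,1\mid3,3)&(1,2\mid13,23)&1&2&12&12\\ \hline
(34,12\mid13,24)&(34,34\mid56,56)&24&13&56&56\\
(13,24\mid12,34)&(13,56\mid35,16)&46&25&13&13
\end{array}\qedhere
\]
\end{proof}

\medskip\noindent\textbf{The gadget $Y$}\hspace{6pt}
Take three copies $D_0,D_1,D_2$ of $D$. For $i\in\{1,2\}$, join $D_{i-1}$ and
$D_i$ by a hinge $a_ic_ib_i$ with stem $r_i$, using a different side of $D_1$
each time. Attach $r_1$ and $r_2$ to a new vertex $z$, with third edge $s$.
Define $w,t,p,q$ as for $X$, from the free sides of $D_0$ and $D_2$. The
gadget $Y$ has 32 vertices and dangling edges $s,t,p,q$. It is the 34-vertex
snark of~\cite{Hag,EM} with two adjacent vertices removed.

\begin{lemma}\label{lem:Y}
In every tight labeling of $Y$, the edges $s,t$ are light and the edges $p,q$
are heavy. Moreover, $Y$ has a tight labeling with colors in $\{1,2,3,4\}$ in
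which $(s,t,p,q)$ is labeled $(3,1,12,23)$, and a Berge-Fulkerson coloring in
which all dangling edges are colored $34$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $r_2$ is light. Lemma~\ref{lem:hinge} leaves
two cases.

Suppose first that the sides of $D_1$ are mixed and the outer side of $D_2$ is
heavy. If $r_1$ were light, the outer side of $D_0$ would be heavy too, and
$w$ would have two heavy edges. So $r_1$ is heavy, and the sides of $D_0$ are
mixed.

Suppose next that the sides of $D_2$ are mixed and the side of $D_1$ at the
first hinge is heavy. Then $r_1$ is heavy, the inner side of $D_0$ is light,
and $s$ is light. The edge $s$ and the inner sides of $D_0$ and $D_2$ form an
edge-cut, so $|\varphi(D_0)+\varphi(D_2)|=1$. By Lemma~\ref{lem:D}, we have
$\varphi(D_0)\ne\emptyset$, and the outer side of $D_0$ is heavy.

In both cases $s$ is light, and the outer sides of $D_0$ and $D_2$ contain
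three heavy edges. As in Lemma~\ref{lem:X}, it follows that $p,q$ are heavy
and $t$ is light.

The two assignments are given by the table. The states of $D_0$ and $D_2$ are
listed as before, and that of $D_1$ in the order $a_1,b_1,a_2,b_2$.
\[
\begin{array}{ccc|cc}
D_0&D_1&D_2&r_1&r_2\\ \hline
(12,14\mid2,4)&(23,24\mid3,4)&(23,4\mid34,2)&23&2\\
(34,12\mid13,24)&(56,56\mid12,12)&(34,56\mid35,46)&56&12
\end{array}
\]
The edges $a_1c_1,b_1c_1,a_2c_2,b_2c_2$ receive $3,2,4,24$ in the first row
and $24,13,46,35$ in the second.
\end{proof}

To \emph{replace} a vertex of degree four by a gadget, we delete the vertex
and identify its four edges with the dangling edges of the gadget. All our
snarks arise in this way.

\begin{lemma}\label{lem:snark}
Let $N$ be an essentially 4-edge-connected graph with at least four vertices.
Let $G$ be obtained by replacing each vertex of degree four by $D$, $X$ or
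$Y$, where $X$ or $Y$ is used at least once. If every cycle of $N$ of length
at most four contains a vertex replaced by $X$ or $Y$, then $G$ is a snark.
\end{lemma}

\begin{proof}
For a gadget $Z$, let $Z^+$ be obtained by attaching all dangling edges to one
new vertex. Assume that $Z$ has at least three vertices and $Z^+$ is
essentially 4-edge-connected. We claim that replacing a vertex of an
essentially 4-edge-connected graph with at least four vertices by $Z$ gives an
essentially 4-edge-connected graph.

Let $Z'$ be the set of vertices outside $Z$. By the assumptions, a nonempty
subset $T$ of $V(Z)$ or of $Z'$ has $|\partial T|\ge4$, unless it is a single
vertex of degree three. So it is enough to exclude a set $S$ with
$|\partial S|\le3$ that splits both $V(Z)$ and $Z'$. By submodularity,
\[
|\partial(S\cap V(Z))|+|\partial(Z'\setminus S)|\le7
\quad\text{and}\quad
|\partial(S\cap Z')|+|\partial(V(Z)\setminus S)|\le7 .
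\]
In each inequality, one of the two sets is a single vertex of degree three.
Since $V(Z)$ and $Z'$ have at least three vertices each, these two vertices
form $S$ or its complement, and exactly one of them is in $Z$. They are joined
by at most one edge, so $|\partial S|\ge4$. This proves the claim.

The graph $D^+$ is the Petersen graph with an edge contracted, so it is
essentially 4-edge-connected. In $X^+$ or $Y^+$, contract each copy of $D$ to
a vertex. Any two contracted vertices are joined by four edge-disjoint paths.
Hence a cut with at most three edges has a side $S$ containing none of them.
This side induces a forest, so $|\partial S|\ge|S|+2$ and $|S|=1$. By the
claim, $X^+$ and $Y^+$ are essentially 4-edge-connected, and then so is $G$.

The gadget $D$ has girth five and its terminals are pairwise non-adjacent. In
$X$ and $Y$, every cycle meets a copy of $D$, and no vertex outside a copy has
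two neighbors in it. So $X$ and $Y$ have girth five. Their terminals are at
pairwise distance at least three, so a cycle of $G$ that enters and leaves $X$
or $Y$ has length at least five. By the assumption on $N$, the graph $G$ has
girth at least five.

Finally, suppose that $X$ or $Y$ has a 3-edge-coloring. Choose a color class
avoiding $p$, and also avoiding $r$ in the case of $X$. Label it $12$, and
label the other two classes $1$ and $2$. This tight labeling contradicts
Lemma~\ref{lem:X} or Lemma~\ref{lem:Y}.
\end{proof}

In the next two sections we use $X$ as follows. Let $e,f$ be non-adjacent
edges of a cubic graph $B$. To \emph{cross $e$ with $f$}, subdivide both
edges, identify the two new vertices, and replace the resulting
\emph{crossing vertex} by $X$, with $r,t$ on $e$ and $p,q$ on $f$. An edge of
$B$ may be crossed several times, at different points. The graph obtained
before the crossing vertices are replaced is called the \emph{skeleton}.

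\begin{observation}\label{obs:bf}
A graph obtained by crossings from a 3-edge-colorable cubic graph $B$ has
excessive index at most five.
\end{observation}

\begin{proof}
Color $B$ properly with $12$, $34$ and $56$, and let each piece of a
subdivided edge keep its color. By Lemma~\ref{lem:X}, this extends to a
Berge-Fulkerson coloring.
\end{proof}

\section{NP-hardness with a linear gap}\label{sec:np}

A \emph{3CNF-5 formula} has three literals on distinct variables in each
clause, and each of its variables occurs in exactly five clauses.
Feige~\cite{Fei} proved that, for some $\delta>0$, it is NP-hard to
distinguish satisfiable 3CNF-5 formulas from those in which every assignment
falsifies at least a fraction $\delta$ of the clauses.

\begin{theorem}\label{th:np}
There is $\varepsilon>0$ such that, given a snark $G$ with $m$ edges, it is
NP-hard to distinguish between the following two cases:
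\begin{enumerate}
\item[(i)] $\chi'_e(G)=4$ and $\scc(G)=\tfrac43m$;
\item[(ii)] $\chi'_e(G)=5$, $\mu_4(G)\ge\varepsilon m$ and
$\scc(G)\ge(\tfrac43+\varepsilon)m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a 3CNF-5 formula with variables $x_1,\dots,x_n$. Add to its $5n/3$
clauses the $n$ tautologies $x_i\vee\bar x_i\vee x_{i+1}$, with indices modulo
$n$.

We define a bipartite cubic graph $B$ with one component for each variable and
each clause. The component of a variable $x$ has two vertices, one of which is
called $g_x$, joined by three parallel edges. Two of these edges are named
after the literals $x$ and $\bar x$. The component of a clause is a cube. We
view it as a hexagon $u_1\dots u_6$ together with a vertex $o$ adjacent to
$u_1,u_3,u_5$ and a vertex $o'$ adjacent to $u_2,u_4,u_6$. Put
$f_j=u_{2j-1}u_{2j}$ for $j\in\{1,2,3\}$. For each clause and each $j$, cross
the edge of its $j$-th literal with its edge $f_j$. If $x$ is the variable of
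this literal, place the copy of $X$ so that $r$ points toward $g_x$.

The resulting cubic graph $G$ has $2n+8\cdot\tfrac{8n}3+20\cdot8n$ vertices,
and so $m=275n$ edges. By Observation~\ref{obs:bf}, $\chi'_e(G)\le5$.

\smallskip

We first check that $G$ is a snark. Every cycle of $B$ of length at most four
contains a crossed edge, so by Lemma~\ref{lem:snark} we only need the skeleton
to be essentially 4-edge-connected. Call two components of $B$ adjacent if
they share a crossing. This adjacency graph is 2-connected, because the
tautologies give a cycle through all variables and every other clause has
three distinct neighbors.

Consider a cut of the skeleton with at most three edges. The subdivided
components of $B$ are 2-edge-connected and partition the edges of the
skeleton, so the cut splits exactly one of them, say $K$. By 2-connectivity,
all the others lie on one side. The other side $S$ then consists of original
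vertices of $K$. Suppose that $|S|\ge2$. If $K$ belongs to a variable, then
$|\partial S|=4$, as both literal edges are crossed. If $K$ is a cube and
$|S|\le6$, at least four edges of the cube leave $S$. If $|S|\ge7$, then $S$
contains five vertices $u_j$, each adjacent to a crossing vertex. All three
cases are impossible, so $|S|=1$.

\smallskip

Suppose that the formula has a satisfying assignment. Every proper subset of
$\{f_1,f_2,f_3\}$ is the intersection of this set with a perfect matching of
the cube. Up to rotation, the required matchings are
\[
\{ou_1,o'u_2,f_2,f_3\},\quad\{ou_1,o'u_4,u_2u_3,f_3\},\quad
\{ou_1,o'u_6,u_2u_3,u_4u_5\}.
\]
So $B$ has a perfect matching $M$ that contains the edges of the true
literals, and contains an edge $f_j$ exactly when the corresponding literal is
false. Label $M$ with $12$, and label the even cycles of $B-M$ alternately
with $1$ and $2$. At each crossing exactly one of the two edges is in $M$. By
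Lemma~\ref{lem:X}, the labels extend to a tight labeling of $G$ with four
colors. Observation~\ref{obs:lab}(iii) gives case (i).

\smallskip

Suppose now that every assignment falsifies at least $\delta\cdot5n/3$
clauses. Consider any labeling of $G$, and let $\nu$ be its number of
non-tight vertices. Call a variable $x$ \emph{clean} if $g_x$ and all vertices
in the copies of $X$ on its two literal edges are tight. Set $x$ to true if
and only if the piece of the edge $x$ at $g_x$ is heavy. If $x$ is clean, the
edge of its false literal is light at $g_x$. Applying Lemma~\ref{lem:X}
successively along this edge, we see that $p$ and $q$ are heavy in every copy
of $X$ on it.

Thus, if a falsified clause has three clean variables, each vertex $u_j$ of
its cube has a heavy edge going to a copy of $X$. The vertices $o,u_1,u_3,u_5$
cannot then all be tight, since $o$ would have no heavy edge. So every
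falsified clause has a non-tight vertex in its cube, or has a variable that is
not clean. The tautologies are never falsified, so each non-tight vertex
accounts for at most five falsified clauses. Therefore
$\nu\ge\delta n/3=\delta m/825$.

By Observation~\ref{obs:lab}(i), $\scc(G)\ge\tfrac43m+\delta m/825$. An
uncovered edge has two ends, so Observation~\ref{obs:lab}(ii) gives
$\mu_4(G)\ge\delta m/1650$. This is case (ii) with $\varepsilon=\delta/1650$.
\end{proof}

Thomassen~\cite{Tho} proved that finding a shortest cycle cover is NP-hard.
Theorem~\ref{th:np} also rules out good approximations.

\begin{corollary}
Unless $P=NP$, there is no polynomial-time approximation scheme for the length
of a shortest cycle cover of a snark, nor for the largest number of edges of a
snark covered by four perfect matchings.
\end{corollary}

\section{Snarks in which four perfect matchings miss many edges}\label{sec:cons}

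We now cross every edge of a cubic graph once. By Lemma~\ref{lem:X}, a tight
labeling of $X$ always has a heavy dangling edge. M\'a\v{c}ajov\'a and
\v{S}koviera~\cite{MS2} used gadgets with this property, together with a
counting argument, to prove that certain snarks have $\chi'_e\ge5$. The count
below follows their idea, and also keeps track of the uncovered edges.

\begin{theorem}\label{th:main}
Let $B$ be a simple cyclically 4-edge-connected cubic graph on $n$ vertices
whose edges are partitioned into pairs of non-adjacent edges. The graph $G$
obtained by crossing the two edges of each pair is a snark on $16n$ vertices,
and
\[
\mu_4(G)\ge\frac n4=\frac{|E(G)|}{96}.
\]
If $B$ is 3-edge-colorable, then $\chi'_e(G)=5$.
\end{theorem}

\begin{proof}
There are $3n/4$ copies of $X$, so $G$ has $16n$ vertices and $24n$ edges.
Consider a cut $\partial S$ of the skeleton with at most three edges. At most
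three edges of $B$ leave $S\cap V(B)$, so after complementing we may assume
that $S$ contains at most one vertex of $B$. Suppose that $S$ contains
$j\ge1$ crossing vertices. Each of them has four distinct neighbors, all in
$V(B)$. Hence $|\partial S|=4j$ if $S$ avoids $V(B)$, and
$|\partial S|\ge3+2j$ otherwise, a contradiction. So $|S|=1$. Every cycle of
the skeleton contains a crossing vertex, and $G$ is a snark by
Lemma~\ref{lem:snark}.

Let $M_1,\dots,M_4$ be perfect matchings of $G$ that leave $u$ edges
uncovered. For a copy $Z$ of $X$, let $u(Z)$ be the number of uncovered edges
with at least one end in $Z$, and put
\[
T(Z)=\sum_{i=1}^4|M_i\cap\partial Z| .
\]
Since $Z$ has an even number of vertices, $T(Z)$ is even. We claim that
\[
T(Z)\ge6-2u(Z).
\]
If $u(Z)=0$, Observation~\ref{obs:lab}(ii) gives a tight labeling of $Z$. By
Lemma~\ref{lem:X}, one of $r$ and $p$ is heavy, and so is covered twice. Thus
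$T(Z)\ge5$, and $T(Z)\ge6$ by parity. In general $T(Z)\ge4-u(Z)$. This gives
the claim by parity if $u(Z)=1$, and directly if $u(Z)\ge2$.

The sets $\partial Z$ partition the edges incident with $V(B)$, and each $M_i$
contains exactly $n$ of these edges. No edge has ends in two different copies
of $X$. Summing over the copies, we obtain
\[
4n=\sum_ZT(Z)\ge6\cdot\frac{3n}4-2u,
\]
that is, $u\ge n/4$. The last assertion follows from
Observation~\ref{obs:bf}.
\end{proof}

For $k\ge2$, the prism over a cycle of length $2k$ is cyclically
4-edge-connected and 3-edge-colorable. Pairing each edge with its image under
the half-turn of the cycle gives the following.

\begin{corollary}\label{cor:main}
For every $k\ge2$ there is a snark $G$ on $64k$ vertices with $\chi'_e(G)=5$
in which any four perfect matchings miss at least $k=|E(G)|/96$ edges.
\end{corollary}

\section{Shortest cycle cover}\label{sec:scc}

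Lemma~\ref{lem:Y} determines which dangling edges of $Y$ are heavy. A single
edge between two copies of $Y$ can therefore prevent them from both being
tight. We write $\alpha(H)$ for the independence number of a graph $H$.

\begin{theorem}\label{th:scc}
For every 4-regular 4-edge-connected graph $H$ on $n\ge4$ vertices, there is a
snark $G$ on $32n$ vertices with $\chi'_e(G)=5$ and
\[
\scc(G)\ge\tfrac43|E(G)|+n-\alpha(H).
\]
\end{theorem}

\begin{proof}
Orient $H$ along an Euler tour. Replace each vertex by a copy of $Y$, with
$p,q$ as the outgoing edges and $s,t$ as the incoming edges. The resulting
graph $G$ is a snark by Lemma~\ref{lem:snark}.

Consider any labeling of $G$. If two adjacent copies of $Y$ had only tight
vertices, an edge between them would be both heavy and light, by
Lemma~\ref{lem:Y}. So the copies with only tight vertices form an independent
set of $H$, and $G$ has at least $n-\alpha(H)\ge1$ non-tight vertices. By
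Observation~\ref{obs:lab}, this gives the bound on $\scc(G)$ and shows that
$\chi'_e(G)\ge5$. Coloring all edges of $H$ with $34$ and applying
Lemma~\ref{lem:Y} gives a Berge-Fulkerson coloring of $G$, so $\chi'_e(G)=5$.
\end{proof}

\begin{corollary}\label{cor:scc}
For every $k\ge2$ there is a snark $G$ on $128k$ vertices with $\chi'_e(G)=5$
and $\scc(G)\ge(\tfrac43+\tfrac1{64})|E(G)|$.
\end{corollary}

\begin{proof}
Arrange $k$ copies of $K_4$ in a cyclic order. Join each copy to the next by
two edges, so that the resulting graph $H$ is 4-regular. Every cut of $H$ has
even size. A cut that splits a copy of $K_4$ has at least three edges, and any
other cut has at least four. So $H$ is 4-edge-connected. Since
$\alpha(H)\le k$, Theorem~\ref{th:scc} gives a snark with $192k$ edges and
$\scc(G)\ge\tfrac43|E(G)|+3k$.
\end{proof}

We finish with the counterexample to Zhang's conjecture. It consists of a long
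chain of gadgets whose two ends are joined by one edge $e$. Wherever a stretch
of the chain is tight, three different cycles pass along it, and all three
have to return through $e$.

\begin{theorem}\label{th:depth}
For every $k\ge3$ there is a snark $G$ with an edge $e$ such that
$\scc(G)\le\tfrac43|E(G)|+2$, while every cycle cover that covers $e$ at most
twice has length at least $\tfrac43|E(G)|+k$. In particular, every shortest
cycle cover of $G$ covers $e$ at least three times.
\end{theorem}

\begin{proof}
Let $\ell=2k$, and consider the sequence of vertices
\[
x,\ U_1,V_1,W_1,\ K_1,\ U_2,V_2,W_2,\ K_2,\ \dots,\ K_{\ell-1},\
U_\ell,V_\ell,W_\ell,\ y .
\]
Join any two consecutive vertices by a red edge and a blue edge, and add the
edge $e=xy$. Next, create vertices $L_0,\dots,L_\ell$, each by subdividing two
blue edges and identifying the two new vertices. We use
\begin{itemize}
\item the edges $xU_1$ and $V_1W_1$ for $L_0$;
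\item the edges $U_iV_i$ and $V_{i+1}W_{i+1}$ for $L_i$, where
$1\le i\le\ell-1$;
\item the edges $U_\ell V_\ell$ and $W_\ell y$ for $L_\ell$.
\end{itemize}
Call the resulting graph $N$. Its red edges form a path from $x$ to $y$
through all vertices except the $L_i$. Its blue edges form a trail from $x$ to
$y$ through all vertices. Every edge of this trail other than the first and
the last lies between the two visits to some $L_i$, and hence on a blue cycle.

Let $\partial S$ be a cut of $N$ with at most three edges. If it separates $x$
from $y$, it consists of $e$, one red edge and one blue edge. This blue edge
is on no blue cycle, so one side of the cut is $\{x\}$ or $\{y\}$. Otherwise
we may assume that $x,y\notin S$. The cut then has at least two blue edges and
an even number of red edges, so it has no red edge. Thus $S$ consists of
vertices $L_i$. These are pairwise non-adjacent, so $|\partial S|\ge4$, a
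contradiction. Hence $N$ is essentially 4-edge-connected.

We obtain $G$ from $N$ as follows. Replace each $U_i$, $V_i$ and $W_i$ by $Y$,
so that $p,q$ are red, $s,t$ are blue, and $p,s$ point toward $x$. Replace
each $K_i$ by $D$, with one side going to $W_i$ and the other to $U_{i+1}$.
Replace each $L_i$ by $D$, so that each side consists of the two halves of one
subdivided edge. The gadgets keep the names of the vertices they replace. The
vertices of $N$ not replaced by $Y$ induce a forest, so $G$ is a snark by
Lemma~\ref{lem:snark}.

\smallskip

Label $e$ with $123$. Label the successive pairs of a red and a blue edge
alternately with $(12,3)$ and $(23,1)$, giving both halves of a subdivided
edge the same label. These labels extend to tight labelings of the copies of
$Y$ by Lemma~\ref{lem:Y}, with colors 1 and 3 exchanged where needed. They
extend to tight labelings of the $K_i$ and the $L_i$ by
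Lemma~\ref{lem:states}. At each of $x$ and $y$, the labels sum to $\emptyset$
and have total size six. By Observation~\ref{obs:lab}(i), $G$ has a cycle
cover of length $\tfrac43|E(G)|+2$.

\smallskip

Now take a cycle cover that covers $e$ at most twice, and let $\lambda$ be its
labeling. For $1\le i\le\ell-1$, let $R_i$ be the union of the gadgets
\[
U_i,\ V_i,\ W_i,\ K_i,\ L_i,\ V_{i+1},\ W_{i+1}.
\]
Suppose that all vertices of $R_i$ are tight. By Lemma~\ref{lem:Y}, both sides
of $L_i$ are light, and the side of $K_i$ going to $W_i$ is mixed. By
Lemma~\ref{lem:D}, $\varphi(L_i)=\emptyset$ and $|\varphi(K_i)|=3$. Let $S$
consist of $x$ and all gadgets that the blue trail visits before $K_i$. The
cut $\partial S$ is formed by $e$, one side of $K_i$ and one side of $L_i$.
Hence $\lambda(e)=\varphi(K_i)+\varphi(L_i)$ has size three, a contradiction.

So each of the $k$ disjoint sets $R_1,R_3,\dots,R_{2k-1}$ contains a non-tight
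vertex. By Observation~\ref{obs:lab}(i), the cover has length at least
$\tfrac43|E(G)|+k$.
\end{proof}

These snarks have $O(k)$ edges, so forbidding triply covered edges can
increase the length of a shortest cycle cover by a constant fraction.

\section{Open problems}

H\"agglund~\cite{Hag} asked whether some cyclically 5-edge-connected snark
other than the Petersen graph has excessive index at least five. We have not
been able to answer this. All our snarks contain $D$, and so have a cyclic
4-edge-cut and girth exactly five.

The bounds in Corollaries~\ref{cor:main} and~\ref{cor:scc} have the largest
possible order of growth, but we do not claim that the constants
$\tfrac1{96}$ and $\tfrac1{64}$ are optimal. The Berge-Fulkerson conjecture
implies that the first cannot be raised above $\tfrac1{15}$, and the
conjecture of Alon and Tarsi implies the same for the second. It would be
interesting to find the best values for infinite families of snarks.

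Theorems~\ref{th:np} and~\ref{th:depth} suggest two more questions.
\begin{enumerate}
\item Is it NP-hard to distinguish 3-edge-colorable cubic graphs from those
with excessive index at least five?
\item Does every 3-edge-connected cubic graph have a shortest cycle cover in
which each edge is covered at most three times?
\end{enumerate}

\end{document}
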